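\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BS}{{\mathbb{S}^2}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vr}{\varrho}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

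\title[The nematic--smectic transition]{The nematic--smectic transition in Onsager's molecular theory for liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Onsager's molecular free energy in three dimensions has a smectic phase. For an open set of smooth, finite range, rotation invariant pair potentials, we determine all global minimizers, the competitors being arbitrary periodic densities of positions and orientations. Up to a critical chemical potential the minimizers are uniform nematics. Above it they are exactly flat, equidistant layers perpendicular to the director, unique up to rigid motions. The transition is continuous, with amplitude exponent $1/2$. Moreover, the excess free energy of any state controls de Gennes' smectic energy of its order parameters, uniformly across the transition.
\end{abstract}

\maketitle

\section{Introduction}
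Elongated molecules can order without crystallizing. In a {\it nematic} only their directions are ordered. In a {\it smectic A} their centers also gather near equidistant planes, perpendicular to the common direction, while the material stays fluid within each plane. Both phases have a continuum description and a molecular one.

The {\it continuum theory} of nematics is the Oseen--Frank theory of a director field $n$. For smectics, de Gennes \cite{dG} added the complex amplitude $\psi$ of the density wave. Up to the values of the coefficients, his energy density is
\begin{equation}\label{eq:dG}
|\nabla n|^2+|(\nabla-iqn)\psi|^2+(|\psi|^2-a_*^2)^2,
\end{equation}
where $2\pi/q$ is the layer spacing. This theory takes the existence of the layers for granted.

The {\it molecular theory}, which goes back to Onsager \cite{On}, should explain them. Its unknown is the number density $f(y,m)\ge0$ of molecules with center $y\in\RR^3$ and direction $m\in\BS$. At chemical potential $\mu$ the free energy per unit volume is
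\begin{equation}\label{eq:A}
\begin{split}
A[f]&=\fint\int_\BS f\Big(\log f-1-\mu+\tfrac12\CU[f]\Big)\ud m\ud y,\\
\CU[f](y,m)&=\int_{\RR^3}\int_\BS B(y-y',m,m')f(y',m')\ud m'\ud y'.
\end{split}
\end{equation}
Here $\mathrm dm$ is the uniform probability measure and $\fint$ is the mean over a period cell. The admissible class $\mathscr A$ consists of all $f\geq0$, with $f\log f$ locally integrable, that are periodic in $y$ with respect to some lattice of rank three. The lattice is free and may be arbitrarily large.

For nematics the relation between the two descriptions is well understood. Liu and Wang \cite{LW} took the Maier--Saupe kernel $B=\alpha g(r)|m\wedge m'|^2$ and proved that minimizers converge to minimizers of the Oseen--Frank energy as the range of $g$ shrinks. Taylor \cite{Ta} obtained unequal elastic constants from more general kernels. Erignoux and Giuliani \cite{EG} derived a functional of the type \eqref{eq:A} from a particle system and proved a first order isotropic--nematic transition. The continuum limits in \cite{LW,Ta} start from the fact that the ground states are spatially uniform.

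For smectics the corresponding starting point has been missing. McMillan's theory \cite{Mc} assumes a one-dimensional density wave of given period. Bifurcation analysis, as in \cite{Mu}, detects an instability of the nematic but does not compare the new branch with all other states. In \cite{HLWZZ,MZ} smectic tensor models are derived from Onsager's functional by gradient expansion, and layers are found numerically. To show that a functional invariant under all rigid motions is minimized by flat periodic layers is a crystallization problem. Exact stripes or lamellae are known for one-dimensional mean-field functionals \cite{GLL}, for Ising models with competing interactions \cite{GS}, and for perimeter functionals with nonlocal repulsion \cite{DR1}, including isotropic ones \cite{DR2,Re,Cal}. Those are models for a scalar field with an interfacial energy and a long range repulsion. We know of no such result for a molecular free energy, and the aim of this work is to prove one.

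We call a kernel $K(r,m,m')$ {\it invariant} if, for all $O\in O(3)$,
$$K(Or,Om,Om')=K(-r,m',m)=K(r,-m,m')=K(r,m,m').$$
We consider
\begin{equation}\label{eq:B}
B(r,m,m')=g(r)\big(\alpha|m\wedge m'|^2+k(r,m,m')\big)+V(r,m,m').
\end{equation}
The first term is the Maier--Saupe interaction. The function $k$ is any smooth invariant kernel whose restriction to parallel molecules is
\begin{equation}\label{eq:k}
k(r,m,m)=\lambda-2\beta\cos(2\pi r\cdot m),\qquad \lambda,\beta>0.
\end{equation}
One example is $k=\lambda-\beta\cos(2\pi r\cdot m)-\beta\cos(2\pi r\cdot m')$. With the molecular length as unit, this is a soft repulsion that is weakest when two molecules are in register, as in McMillan's picture. The perturbation $V$ is any invariant $C^3$ kernel supported in $|r|\le R_0$, with $R_0$ fixed.

The envelope is $g=w*w$, where $w$ is a smooth, radial, compactly supported probability density such that
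\begin{equation}\label{eq:w}
w>0\text{ on }\{|r|\le 2\},\qquad \hat w(2\pi j)=\hat w'(2\pi j)=0\quad(j\in\mathbb Z\setminus\{0\}).
\end{equation}
Here $\hat w(s)=\int w(r)e^{-isr_3}\ud r$. For instance, take any radial bump function that is positive on $\{|r|\le3\}$ and average it twice over the sphere of diameter one. Each averaging multiplies the transform by $\sin(s/2)/(s/2)$.

We write
$$\mu=\log(2\alpha)+\nu,\qquad \nu_0=1+\frac\lambda\beta-2\log\beta,\qquad \eta=\alpha^{-1/2}+\|V\|_{C^3}.$$
Our first result describes the phase diagram.

\begin{Theorem}\label{thm1}
There is an absolute constant $\Lambda\ge2$ with the following property. Let $w,k,R_0$ be as above, with $\lambda>\Lambda\beta$, and let $\nu_-<\nu_0<\nu_+$. If $\eta$ is small enough, there is $\nu_c=\nu_0+O(\eta)$, and for each $\nu\in[\nu_-,\nu_+]$ there are $q=2\pi+O(\eta)$ and a state $f_*$, which depends only on $(y_3,m_3^2)$ and is even and $2\pi/q$-periodic in $y_3$, such that:
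\begin{enumerate}
\item[(i)] $A[f]\ge A[f_*]$ for all $f\in\mathscr A$. Equality holds if and only if $f$ is the image of $f_*$ under a rigid motion.
\item[(ii)] For $\nu\le\nu_c$, the state $f_*$ is independent of $y$.
\item[(iii)] For $\nu>\nu_c$, its amplitude $a_*=\fint\int f_*\cos(qy_3)\ud m\ud y$ satisfies
$$c\sqrt{\nu-\nu_c}\le a_*\le C\sqrt{\nu-\nu_c}.$$
\end{enumerate}
In both cases, with $\vr_*\in[c,C]$ the mean density and $X=\alpha|m\wedge e_3|^2$,
\begin{equation}\label{eq:form}
\log f_*=\mu-1-\lambda\vr_*-\vr_*X+2\beta a_*\cos(qy_3)+O\big(\eta(1+X)\big).
\end{equation}
\end{Theorem}

Here and below, $c,C>0$, the constants in $O(\cdot)$ and the smallness threshold for $\eta$ depend only on $w,k,R_0,\nu_\pm$. In particular they do not depend on $\alpha$, $\nu$, $f$ or the lattice.

\begin{Remark}
The theorem excludes columnar, crystalline, tilted, curved and defective competitors, also arbitrarily close to $\nu_c$. Since $V$ is arbitrary, it covers a $C^3$-open set of invariant kernels. It does not cover the excluded volume kernel of hard spherocylinders. It concerns the mean-field functional \eqref{eq:A}, and makes no claim about Gibbs measures.
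\end{Remark}

Minimality comes with a quantitative estimate, which links \eqref{eq:A} to \eqref{eq:dG}. Put $w_x=w(\cdot-x)$, $w^q(r)=(\frac q{2\pi})^3w(\frac{qr}{2\pi})$ and $w^q_x=w^q(\cdot-x)$. For $f\in\mathscr A$, let $n(x)$ be a unit eigenvector for the largest eigenvalue of $M(x)$, and define $\psi(x)$, by
\begin{equation}\label{eq:npsi}
M(x)=\iint w_x\,m\otimes m\,f\ud m\ud y,\qquad
\psi(x)=\iint w^q_x\,e^{-iqn(x)\cdot(y-x)}f\ud m\ud y.
\end{equation}
Where that eigenvalue is simple, $(n,\psi)$ is smooth and is defined up to the {\it flip} $(n,\psi)\mapsto(-n,\bar\psi)$.

\begin{Theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, for each $f\in\mathscr A$ there is a periodic open set $\mathcal O$, on which the largest eigenvalue of $M$ is simple, such that
\begin{equation}\label{eq:st1}
A[f]-A[f_*]\ge c\fint\Big(\one_{\mathcal O^c}+\one_{\mathcal O}\big(\alpha|\nabla n|^2+|(\nabla-iqn)\psi|^2+(|\psi|^2-a_*^2)^2\big)\Big).
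\end{equation}
Let $\Delta(x)$ be the distance in $L^1(B_1(x)\times\BS)$ from $f$ to the set of rigid motions of $f_*$, truncated at $1$. Then
\begin{equation}\label{eq:st2}
A[f]-A[f_*]\ge c\fint\big(|\nu-\nu_c|\Delta^2+\Delta^4\big).
\end{equation}
\end{Theorem}

As in \cite{LMP}, the factorization $g=w*w$ turns $A$ into a mean of local energies. For exactly parallel molecules and $V=0$, flat layers minimize each local energy separately. Once the molecules can rotate this fails, and the local energy contains a term that is {\it linear} in the deviation from flat layers. Over long distances the layers may turn through large angles at little cost, so there is no global reference state about which to expand. The main step is to show that the linear term is a sum of null Lagrangians and a single stress term, up to quadratic errors. One of the null Lagrangians is the saddle-splay term of the Oseen--Frank theory, weighted by a function of $\psi$. The stress term is removed by the choice of $q$. The general scheme, in which optimality of the reference state cancels first order terms and the remaining errors are charged to defects, is familiar from Theil's work on crystallization \cite{Th}.

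The article is arranged as follows. Section \ref{sec2} fixes notation and solves the finite-dimensional problem that arises for $\alpha=\infty$. In Section \ref{sec3} we construct layered states of every amplitude and select $q$, $a_*$ and $\nu_c$. Section \ref{sec4} contains local estimates that are uniform in $\alpha$. The linear term is treated in Section \ref{sec5}, and both theorems are proved in Section \ref{sec6}.

\section{Preliminary}\label{sec2}
\subsection{Notation}
We write $p=(y,m)$ and $\mathrm dp=\mathrm dy\,\mathrm dm$. For a jointly periodic integrand, $\fint\mathrm dx\int\mathrm dy=\fint\mathrm dy\int\mathrm dx$. For $n\in\BS$ let $X_n(m)=\alpha|m\wedge n|^2$. The weights $1+X_n$ and $1+X_{n'}$ are comparable when $\sqrt\alpha|n-n'|\le C$. For $t>0$,
\begin{equation}\label{eq:laplace}
2\alpha\int e^{-tX_n}\ud m=2\alpha\int_0^1e^{-t\alpha(1-z^2)}\ud z\le\frac2t,\qquad
2\alpha\int e^{-tX_n}\ud m=\frac1t+O(\alpha^{-1}).
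\end{equation}
The second formula holds locally uniformly in $t$ and may be differentiated in $t$.

\subsection{Relative entropy}
For $\varphi>0$ put
$$H_x(f|\varphi)=\int w_x\Big(f\log\frac f\varphi-f+\varphi\Big)\ud p,\qquad \|u\|_{x,n}=\int w_x(1+X_n)|u|\ud p.$$
For any bounded function $\phi$, the inequality $H_x(f|\varphi e^\phi)\ge0$ reads
\begin{equation}\label{eq:dual}
H_x(f|\varphi)\ge\int w_x\big(\phi(f-\varphi)-\varphi(e^\phi-1-\phi)\big)\ud p.
\end{equation}
Suppose $\varphi\le C\alpha e^{-cX_n}$. Take $\phi=t(1+X_n)\operatorname{sign}(f-\varphi)$ and optimize over small $t$. This gives a weighted Pinsker inequality, as in \cite{BV}:
\begin{equation}\label{eq:pinsker}
H_x(f|\varphi)\ge c\min\{1,\|f-\varphi\|_{x,n}^2\}.
\end{equation}

\subsection{The limiting McMillan energy}
Let $I_0,I_1$ be the modified Bessel functions and $J(s)=\sup_z(zs-\log I_0(z))=s^2+s^4/4+O(s^6)$. For $b=(b_0,b_1,h)\in\RR\times(-\infty,0)\times\CC$ and $v=(\vr,T,\psi)\in\RR^2\times\CC$ set
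$$Z(b)=\frac{e^{\nu+b_0}I_0(2|h|)}{|b_1|},\qquad b\cdot v=b_0\vr+b_1T+2\re(h\bar\psi).$$
By \eqref{eq:laplace}, $Z(b)$ is the limit as $\alpha\to\infty$ of the mean of
$$\exp\big(\mu+b_0+b_1X_n+2\re(he^{i\theta})\big)$$
over $(\theta,m)$. The limiting moments against $(1,X_n,e^{-i\theta})$ form the gradient of $Z$ for the above pairing. This gradient map is a diffeomorphism onto $\{T>0,\ |\psi|<\vr\}$. On that set,
$$S(v):=\sup_b\,(b\cdot v-Z(b))=\vr(2\log\vr-\log T-2-\nu)+\vr J(|\psi|/\vr),$$
and $S=+\infty$ at all other points with $\vr>0$. Define
$$\CE(v)=S(v)+\vr T+\tfrac\lambda2\vr^2-\beta|\psi|^2,\qquad W_\infty(t)=\min_{\vr,T}\CE(\vr,T,\sqrt t).$$

\begin{Lemma}\label{lem:limit}
{\rm(a)} For each $\psi$, the function $\CE(\cdot,\cdot,\psi)$ has exactly one critical point. It is a nondegenerate global minimum and has $T=1$. We denote its dual variable by $b_\infty(\psi)$.

{\rm(b)} There is an absolute constant $\Lambda\ge2$ such that the following holds for $\lambda>\Lambda\beta$. The function $W_\infty$ has a unique minimizer $t_\infty(\nu)$ on $[0,\infty)$, continuous in $\nu$. It satisfies $W_\infty''(t_\infty)>0$ and $A_\infty:=W_\infty(t_\infty)<0$, and $t_\infty=0$ exactly when $\nu\le\nu_0$. Moreover $\p_\nu W_\infty'(0)<0$, and $W_\infty'(0)=0$ at $\nu=\nu_0$.
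\end{Lemma}

\begin{proof}
(a) We have $\p_T\CE=\vr(1-1/T)$. At $T=1$ the mixed derivative vanishes, $\p_T^2\CE=\vr$, and $\p_\vr^2\CE\ge2/\vr+\lambda$ because $\vr J(|\psi|/\vr)$ is convex. Finally $\p_\vr\CE$ runs from $-\infty$ to $+\infty$ on $(|\psi|,\infty)$.

(b) We use $I_0(z)=\prod_l(1+z^2/j_l^2)$, where $j_l\le l\pi$ are the positive zeros of the Bessel function of order zero \cite[Chapter XV]{Wa}. It gives
$$\tau(z):=\frac{I_1(z)}{zI_0(z)}=\sum_l\frac2{z^2+j_l^2},$$
which decreases from $1/2$ to $0$, with $\tau'<0$ for $z>0$. Note that $J'(s)=z$ when $s=z\tau(z)$. Let $G(u)=\max_{0\le s<1}(us^2-J(s))$. For $u\le1$ the only maximizer is $s=0$. For $u>1$ it is $s=z\tau(z)$ with $2u\tau(z)=1$, and it is nondegenerate. Thus $G\in C^1$, $G'=s^2$, and differentiation yields
$$(uG)''=2s^2+u\frac{\mathrm d(s^2)}{\mathrm du}=\frac{\tau(z)^3}{\sum_l2(z^2+j_l^2)^{-2}}\qquad(u>1).$$
The numerator is at most $\min(\frac12,\frac1z)^3$, and the denominator is at least an absolute constant times $(1+z)^{-3}$. Let $\Lambda\ge2$ bound this quotient.

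Minimizing $\CE$ over $T$ and $s=|\psi|/\vr$ leaves
$$P(\vr)=\vr(2\log\vr-1-\nu)+\tfrac\lambda2\vr^2-\vr G(\beta\vr).$$
This function is $C^1$, and $P''\ge2/\vr+\lambda-\Lambda\beta$ for $\vr\ne1/\beta$. Also $P(0)=0$, $P'(0+)=-\infty$ and $P'(1/\beta)=\nu_0-\nu$. So $P$ has a unique minimizer, its minimum is negative, and the minimizer exceeds $1/\beta$ exactly when $\nu>\nu_0$. In that case the minimum in $(\vr,T,s)$ is nondegenerate, whence $W_\infty''(t_\infty)>0$. Continuity of $t_\infty$ follows from uniqueness. At $t=0$ the expansion of $J$ gives
$$W_\infty'(0)=\frac1\vr-\beta,\qquad W_\infty''(0)=\frac1{\vr^3}\Big(\frac12-\frac1{2+\lambda\vr}\Big)>0,$$
where $2\log\vr+1+\lambda\vr=\nu$. The remaining claims follow.
\end{proof}

We fix $\bar a\ge2+\max_{[\nu_-,\nu_+]}\sqrt{t_\infty}$.

\section{Layered states}\label{sec3}
In this section $X=X_{e_3}$. All functions depend on $\theta\in\RR/2\pi\mathbb Z$ and on $m_3^2$, and $\langle\cdot\rangle$ is the mean over $(\theta,m)$. We use the Banach spaces $\CY$ and $\CX$ with norms
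$$\|F\|_\CY=\langle(1+X)|F|\rangle,\qquad\|\Xi\|_\CX=\max_{j\le2}\,\sup\frac{\alpha^{-j/2}|\nabla_m^j\Xi|}{1+X},$$
where the derivatives in the second norm are required to be continuous. Note that $\|X\|_\CX\le C$. The moments of $F$ are $(\vr,T,\psi[F])=\langle(1,X,e^{-i\theta})F\rangle$.

The state $F(qy_3,m)$ has free energy $\langle F(\log F-1-\mu+\frac12U_qF)\rangle$, where $U_q$ is the symmetric operator
$$U_qF(\theta,m)=\iint B(r,m,m')F(\theta-qr_3,m')\ud m'\ud r.$$
Let $U_q^0$ be the operator with kernel $g(r)(X+X'+\lambda-2\beta\cos2\pi r_3)$, where $X'=X(m')$. The average of $\alpha|m\wedge m'|^2$ over rotations of $m'$ about $e_3$ is $X+X'-\frac3{2\alpha}XX'$. Since $k$ is even in $m$ and in $m'$,
\begin{equation}\label{eq:kclose}
|\nabla_r^j(k(r,m,m')-k(r,n,n))|\le C\alpha^{-1/2}(1+X_n(m)+X_n(m')),\qquad j=0,1,
\end{equation}
for bounded $r$. The substitution $\theta'=\theta-qr_3$ moves the dependence on $q$ into the kernel. Hence, for $q$ near $2\pi$, the operators $U_q,U^0_q:\CY\to\CX$ are $C^1$ in $q$ with uniform bounds, and
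\begin{equation}\label{eq:Uclose}
\|U_q-U_q^0\|+\|\p_q(U_q-U_q^0)\|\le C\eta.
\end{equation}
By \eqref{eq:w},
\begin{equation}\label{eq:U0}
U^0_{2\pi}F=T+\lambda\vr+\vr X-2\beta\re(\psi[F]e^{i\theta}).
\end{equation}

\begin{Proposition}\label{prop:family}
Let $\eta'=\eta+|q-2\pi|$ be small. For $|\psi|\le\bar a+1$ there are $\kappa=\kappa(\psi)\in\CC$ and
\begin{equation}\label{eq:ansatz}
F_\psi=\exp\big(\mu+b_0+b_1X+2\re(he^{i\theta})+\Xi\big)
\end{equation}
such that
\begin{equation}\label{eq:EL}
\psi[F_\psi]=\psi,\qquad\log F_\psi-\mu+U_qF_\psi=2\re(\kappa e^{i\theta}).
\end{equation}
The pair $(b,\Xi)$, with $\Xi\in\CX$, is $C^1$ in $q$ and smooth in $(\psi,\nu)$. It differs from $(b_\infty(\psi),0)$ by $O(\eta')$, together with its derivatives in $(\psi,\nu)$ up to order six. Moreover
$$F_\psi(\theta,m)=\sF(\psi e^{i\theta},m_3),\qquad\sF(\bar\zeta,\cdot)=\sF(\zeta,\cdot),\qquad\kappa(e^{i\theta}\psi)=e^{i\theta}\kappa(\psi),$$
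and $F_0$ depends on neither $\theta$ nor $q$.
\end{Proposition}

\begin{proof}
By \eqref{eq:U0}, a function $F$ of the form \eqref{eq:ansatz} solves \eqref{eq:EL}, with $\kappa=h-\beta\psi$, provided that
\begin{equation}\label{eq:system}
\Xi+(U_q-U^0_{2\pi})F=0,\qquad(b_0+T+\lambda\vr,\ b_1+\vr,\ \psi[F]-\psi)=0.
\end{equation}
Near $(b_\infty,0)$ we have $F\le C\alpha e^{-cX}$. So every derivative of the map $(b,\Xi)\mapsto F\in\CY$ is bounded independently of $\alpha$. For $\Xi=0$, by \eqref{eq:laplace}, the second equation is a smooth $O(\alpha^{-1})$ perturbation of the system $\p_\vr\CE=\p_T\CE=0$ with prescribed $\psi$. That system is nondegenerate by Lemma \ref{lem:limit}(a). Also $\|U_q-U^0_{2\pi}\|\le C\eta'$.

Thus at $(b_\infty,0)$ the residual of \eqref{eq:system} is $O(\eta')$. Up to $O(\eta')$, its differential is block triangular with uniformly invertible diagonal blocks. The implicit function theorem gives a solution at distance $O(\eta')$, unique in a neighborhood of fixed size, with bounded derivatives. The first equation then shows that the derivatives of $\Xi$ in $(\psi,\nu)$ are $O(\eta')$. Consequently $b$ solves the limiting system up to an error that is $O(\eta')$ in $C^6$, which gives the estimate for $b$.

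The symmetries follow from uniqueness, because \eqref{eq:system} is covariant under translations and reflection of $\theta$. On functions independent of $\theta$, the operator $U_q$ does not depend on $q$.
\end{proof}

For $t=|\psi|^2$ define the energy and the stress of these states by
$$W(t;q)=A[F_\psi(qy_3,m)],\qquad t\,\Pi(t;q)=\tfrac12\langle F_\psi\,(\p_qU_q)F_\psi\rangle.$$
Equation \eqref{eq:EL} gives
\begin{equation}\label{eq:dW}
\mathrm d_\psi\,W(|\psi|^2;q)=2\re(\kappa\,\mathrm d\bar\psi),\qquad\p_qW=t\,\Pi.
\end{equation}
A radial $C^{2j}$ function of $\psi$ is a $C^j$ function of $t$, with a corresponding bound on the norms \cite{Wh}. Therefore $W-W_\infty=O(\eta')$, and the same holds after applying $\p_t$, $\p_t^2$ or $\p_t\p_\nu$.

\begin{Lemma}\label{lem:select}
For small $\eta$ there are $\nu_c=\nu_0+O(\eta)$ and, for each $\nu$, numbers $q=2\pi+O(\eta)$ and $t_*=a_*^2\le(\bar a-1)^2$ with the following properties. We have $t_*=0$ for $\nu\le\nu_c$, and $c\le t_*/(\nu-\nu_c)\le C$ for $\nu>\nu_c$. The number $A_*:=W(t_*;q)$ equals $A_\infty+O(\eta)$. For $0\le t\le(\bar a+1)^2$,
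\begin{align}
W(t;q)-A_*&\ge c(t-t_*)^2+c|\nu-\nu_c|(\sqrt t-a_*)^2,\label{eq:Wlow}\\
|\Pi(t;q)|&\le C\eta|t-t_*|.\label{eq:stress}
\end{align}
\end{Lemma}

\begin{proof}
\noindent$\bullet$ \textit{The stress:} With $(\vr_j,T_j)=\langle e^{-ij\theta}(1,X)F\rangle$,
$$\tfrac12\langle FU_q^0F\rangle=\sum_{j\in\mathbb Z}\Big(\hat g(jq)\big(\re\bar\vr_jT_j+\tfrac\lambda2|\vr_j|^2\big)-\beta\hat g(jq-2\pi)|\vr_j|^2\Big).$$
The Schwartz function $\hat g=\hat w^2$ vanishes to fourth order at $2\pi j$ for $j\neq0$. Put $s=q-2\pi$. By \eqref{eq:Uclose}, $\frac12\langle F(\p_qU_q)F\rangle$ equals $-\beta\hat g'(s)|\psi[F]|^2$ plus a quadratic form on $\CY$ of norm $O(\eta+|s|^3)$. Evaluated at $F_\psi$, this form is a radial function of $\psi$ that vanishes at $\psi=0$ and has $C^4$ norm $O(\eta+|s|^3)$. Dividing by $t$, we obtain
\begin{equation}\label{eq:Pi}
|\Pi+\beta\hat g'(s)|+|\p_t\Pi|\le C(\eta+|s|^3).
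\end{equation}
Since $\hat g'(0)=0>\hat g''(0)$, we can fix $C_0$ such that $\pm\Pi>0$ at $s=\pm C_0\eta$ for all $t$. From now on $|q-2\pi|\le C_0\eta$.

\noindent$\bullet$ \textit{Choice of $\nu_c$ and $q$:} By Lemma \ref{lem:limit}(b) and compactness there is $t_1\in(0,1]$ such that $\p_t^2W\ge c$ for $|t-t_\infty|\le t_1$, and $W\ge A_\infty+c$ for $|t-t_\infty|\ge t_1/2$. So for each $q$ there is a unique minimizer $t_*$ of $W(\cdot;q)$. It lies within $t_1/2$ of $t_\infty$, and $W(t;q)-W(t_*;q)\ge c(t-t_*)^2$.

Let $\sigma(\nu)=\min_q\p_tW(0;q)$. Its difference quotients lie in $[-C,-c]$, and it has a unique zero $\nu_c=\nu_0+O(\eta)$.

If $\nu\le\nu_c$, choose $q$ attaining $\sigma(\nu)$. By \eqref{eq:dW}, $\p_q\p_tW(0;q)=\Pi(0;q)$. So $q$ is an interior point and $\Pi(0;q)=0$. For small $\eta$ we have $t_\infty\le t_1/2$. Convexity on $[0,t_1]$ and $\sigma(\nu)\ge c(\nu_c-\nu)$ give $t_*=0$ and \eqref{eq:Wlow}.

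If $\nu>\nu_c$, choose $(t_*,q)$ minimizing $W$ jointly. Recall that $W(0)$ does not depend on $q$. Testing with $t=c|\sigma|$ gives $W(0)-A_*\ge c\sigma^2$. Hence $t_*>0$, the point $q$ is interior, and $\Pi(t_*;q)=0$. Since $W(0)-A_*\le Ct_*^2$, we get $t_*\ge c(\nu-\nu_c)$. When $\nu-\nu_c$ is small, convexity on $[0,t_*]$ gives $ct_*\le-\p_tW(0;q)\le|\sigma|$. Otherwise the upper bound on $t_*$ is trivial. Now \eqref{eq:Wlow} follows from $(t-t_*)^2\ge t_*(\sqrt t-a_*)^2$.

In both cases \eqref{eq:stress} follows from \eqref{eq:Pi}.
\end{proof}

We keep this $q$, drop it from the notation, and put $f_*=F_{a_*}(qy_3,m)$. Then $A[f_*]=A_*$. We have $\kappa(a_*)=0$, by \eqref{eq:dW} if $a_*>0$ and by symmetry if $a_*=0$. So \eqref{eq:form} follows from \eqref{eq:system}. Of Theorem \ref{thm1}, only part (i) remains to be proved.

\section{$\alpha$-Independent a priori estimates}\label{sec4}
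Fix $R\ge8$ such that $w$, $w^q$ and $V$ are supported in $|r|\le R/4$. Define
\begin{align*}
K_x(p,p')&=w_x(y)w_x(y')\big(\alpha|m\wedge m'|^2+k\big)+w_x\big(\tfrac{y+y'}2\big)V,\\
\CB_x(u)&=\frac12\iint K_x(p,p')u(p)u(p')\ud p\ud p',\\
E_x[f]&=\int w_xf(\log f-1-\mu)\ud p+\CB_x(f),
\end{align*}
where $k$ and $V$ are evaluated at $(y-y',m,m')$. Since $\int K_x\ud x=B$, we have $A[f]=\fint E_x[f]\ud x$. The local energy $E_x$ involves only points of $B_{R/2}(x)$. Let $E_x^0$ be $E_x$ without the term containing $V$, and let $\vr_x=\int w_xf\ud p$.

For $\Gamma=(n,\psi)$ with $|\psi|\le\bar a+1$, put
$$f_{x,\Gamma}(y,m)=\sF\big(\psi e^{iqn\cdot(y-x)},m\cdot n\big),\qquad|\Gamma-\Gamma'|=\sqrt\alpha|n-n'|+|\psi-\psi'|.$$
The flip leaves $f_{x,\Gamma}$ unchanged. Let $\mathfrak d$ denote any of $\nabla_\psi$, $\nabla_y$, $\alpha^{-1/2}\nabla_n$. Proposition \ref{prop:family} gives, for bounded $|y-x|$,
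\begin{equation}\label{eq:tame}
|\mathfrak d^jf_{x,\Gamma}|\le C\alpha e^{-cX_n},\qquad j\le2.
\end{equation}
The same bounds hold for $\sF(\zeta,m\cdot n)$ as a function of $(\zeta,n)$. For $f\in\mathscr A$ we measure the local distance to the layered states by
\begin{align*}
d(x)&=\min\Big\{1,\ \min_\Gamma\|f-f_{x,\Gamma}\|_{x,n}\Big\},\\
d_\ell(x)&=\min\Big\{1,\ \min_\Gamma\int_{B_\ell(x)\times\BS}(1+X_n)|f-f_{x,\Gamma}|\ud p\Big\},
\end{align*}
where the minima are over $n\in\BS$ and $|\psi|\le\bar a$. These functions are continuous. The family of competitors does not depend on $x$, so $d_\ell(x)\le d_{\ell'}(x')$ whenever $B_\ell(x)\subset B_{\ell'}(x')$.

\begin{Lemma}\label{lem:rough}
For each $\delta'\in(0,1)$ there is $c'>0$ such that, for each $\gamma>0$ and all $\eta\le\eta(\delta',\gamma)$,
$$E^0_x[f]-A_*\ge c'(1+\vr_x^2)\one_{\{d(x)\ge\delta'\}}-\gamma\qquad\text{for all $f$ and $x$}.$$
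\end{Lemma}

\begin{proof}
Consider any sequence of data along which $\eta\to0$, $\nu$ converges, and $E_x^0[f]\le A_\infty+o(1)(1+\vr_x^2)$. It suffices to show that $E^0_x[f]\to A_\infty$ and $d(x)\to0$ along a subsequence.

Let $n$ be a top eigenvector of $M(x)$, and set
$$v=(\vr,T,\psi)=\int w_x\,\big(1,X_n,e^{-2\pi in\cdot(y-x)}\big)f\ud p.$$
The largest eigenvalue is $\lambda_1=\vr-T/\alpha\ge\vr/3$. The Maier--Saupe part of $\CB_x(f)$ equals
$$\tfrac\alpha2(\vr^2-|M|^2)\ge\alpha\lambda_1(\vr-\lambda_1)=\lambda_1T.$$
By \eqref{eq:k} and \eqref{eq:kclose}, the part containing $k$ is $\frac\lambda2\vr^2-\beta|\psi|^2+O(\eta(\vr^2+\vr T))$. Let
$$\varphi_b=\exp\big(\mu+b_0+b_1X_n+2\re(he^{2\pi in\cdot(y-x)})\big).$$
For every $b$ we obtain
\begin{equation}\label{eq:roughb}
E^0_x[f]\ge H_x(f|\varphi_b)+b\cdot v-\int w_x\varphi_b\ud p+\lambda_1T+\tfrac\lambda2\vr^2-\beta|\psi|^2-C\eta(\vr^2+\vr T).
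\end{equation}
By \eqref{eq:w} and \eqref{eq:laplace}, $\int w_x\varphi_b\ud p$ is at most $2Z(b)$, and it tends to $Z(b)$ for fixed $b$.

First choose $h=0$, $b_1=-\vr/4$, and $b_0$ such that $Z(b)=\vr$. Since $|\psi|\le\vr$ and $\lambda>2\beta$,
$$E^0_x[f]\ge2\vr\log\vr-C\vr+c(\vr T+\vr^2).$$
Thus $\vr$ is bounded. As $A_\infty<0$, it is also bounded away from zero, and so $T$ is bounded. Pass to a subsequence with $v\to v'=(\vr',T',\psi')$.

Take the limit in \eqref{eq:roughb} and then the supremum over $b$. This gives $\CE(v')\le\liminf E_x^0[f]\le A_\infty$. Hence $v'$ minimizes $\CE$ and $E^0_x[f]\to A_\infty$. With $b=b_\infty(\psi')$, inequality \eqref{eq:roughb} now gives $H_x(f|\varphi_b)\to0$. By \eqref{eq:pinsker} and Proposition \ref{prop:family}, $\|f-f_{x,(n,\psi')}\|_{x,n}\to0$.
\end{proof}

\begin{Lemma}\label{lem:chain}
For each $\ell\ge1$ we have $\fint d_\ell^2\le C_\ell\fint d^2$.
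\end{Lemma}

\begin{proof}
Suppose that $f_{x,\Gamma}$ and $f_{x,\Gamma'}$ are both within a small distance $\epsilon$ of $f$ in $L^1(B_1(x)\times\BS)$, with weights $1+X_n$ and $1+X_{n'}$ respectively. We claim that $|\Gamma-\Gamma'|\le C\epsilon$, possibly after a flip.

Both states have mass at least $c$ over $B_1(x)$. By \eqref{eq:tame}, most of it lies in $\{X_n\le C\}$ and in $\{X_{n'}\le C\}$ respectively. These sets must meet. So after a flip $\sqrt\alpha|n-n'|\le C$, the weights are comparable, and the weighted distance between the two states is at most $C\epsilon$.

The function $\sqrt\alpha(m\cdot n)(m-(m\cdot n)n)$ is bounded by $1+X_n$. By axial symmetry its integral against $f_{x,\Gamma}$ vanishes, while its integral against $f_{x,\Gamma'}$ is
$$\sqrt\alpha\,(n\cdot n')\big(n'-(n\cdot n')n\big)\int_{B_1(x)\times\BS}\big(1-\tfrac3{2\alpha}X_{n'}\big)f_{x,\Gamma'}\ud p.$$
Hence $\sqrt\alpha|n-n'|\le C\epsilon$. By \eqref{eq:tame} we may now replace $n'$ by $n$ at a cost $C\epsilon$. Integrating against $e^{-iqn\cdot(y-x)}$ over a cylinder in $B_1(x)$ with axis $n$, radius $1/2$ and height $2\pi/q$ gives $|\psi-\psi'|\le C\epsilon$. This proves the claim.

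Let $z$ range over $\mathbb Z^3\cap[-\ell-1,\ell+1]^3$, and suppose that $\epsilon=\sum_zd(x+z)$ is small. Since $w\ge c$ on $B_2(0)$, the claim applies to the optimal states at neighboring points $x+z$. Moving the base point by a bounded amount changes $|\Gamma-\Gamma'|$ by a bounded factor. By \eqref{eq:tame}, all these states are therefore within $C_\ell\epsilon$ of each other on $B_\ell(x)$. Thus $d_\ell(x)\le C_\ell\sum_zd(x+z)$. This is trivially true as well when $\epsilon$ is not small. Square it and average.
\end{proof}

Let $\CG=\{x:d_R(x)<\delta\}$. We now use the fields \eqref{eq:npsi}, and write
$$\Gamma(x)=(n(x),\psi(x)),\qquad u_x=f-f_{x,\Gamma(x)},$$
$$\sD\psi=\nabla\psi-iqn\psi,\qquad\omega=(\sD\psi,\sqrt\alpha\,\nabla n).$$

\begin{Proposition}\label{prop:local}
There is $\delta>0$, independent of the small parameter $\eta$, such that the following holds on $\CG$. The field $\Gamma$ is smooth up to the flip, $|\psi|\le\bar a+1$, $|\omega|\le1$, and
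\begin{gather}
|\omega(x)|+\int_{B_R(x)\times\BS}(1+X_{n(x)})|u_x|\ud p\le Cd_R(x),\label{eq:omega}\\
H_x(f|f_{x,\Gamma(x)})+\CB_x(u_x)\ge c\|u_x\|_{x,n(x)}^2-C\eta\,d_R(x)^2.\label{eq:coercive}
\end{gather}
\end{Proposition}

\begin{proof}
Fix $x\in\CG$, and let $\Gamma_0=(n_0,\psi_0)$ attain $d_R=d_R(x)$.

\noindent$\bullet$ \textit{Proof of \eqref{eq:omega}:} Let $P_0$ be the projection on $n_0^\perp$. For $f_{x,\Gamma_0}$ in place of $f$, the vector $P_0Mn_0$ vanishes identically. Hence, for $f$,
$$|P_0Mn_0|+|P_0(\nabla M)n_0|\le C\alpha^{-1/2}d_R$$
at $x$. Also $n_0\cdot Mn_0\ge c$, $|P_0MP_0|\le C/\alpha$ and $|\nabla M|\le C$. So the largest eigenvalue $\lambda_1$ is separated from the others by a gap $c$, and $|n-n_0|\le C\alpha^{-1/2}d_R$ for one choice of sign. The formula
$$\p_jn=(\lambda_1-M)^{-1}(\mathbb I_3-n\otimes n)(\p_jM)n$$
gives the same bound for $\nabla n$.

Let $\Psi(x',n')=\int w^q_{x'}e^{-iqn'\cdot(y-x')}f\ud p$. Its derivatives up to order two are bounded at $x'=x$. Since $\widehat{w^q}(jq)=0$ for $j\ne0$,
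\begin{equation}\label{eq:extract}
\int w^q_xe^{-iqn\cdot(y-x)}f_{x,(n,\psi)}\ud p=\psi\qquad\text{for all }x,n,\psi.
\end{equation}
Therefore $\Psi(x,n_0)=\psi_0+O(d_R)$ and $\nabla_{x'}\Psi(x,n_0)=iqn_0\psi_0+O(d_R)$. As $\psi(x')=\Psi(x',n(x'))$, we obtain $|\Gamma(x)-\Gamma_0|+|\omega(x)|\le Cd_R$. With \eqref{eq:tame} this proves \eqref{eq:omega}, and the bounds on $\psi$ and $\omega$ for small $\delta$.

\noindent$\bullet$ \textit{Proof of \eqref{eq:coercive}:} Write $u=u_x$, $H=H_x(f|f_{x,\Gamma(x)})$ and $v=(v_0,v_1)=\int w_x(1,X_n)u\ud p$. The vector $n$ is an eigenvector of $M'=\int w_xm\otimes m\,u\ud p$. So $M'=(v_0-v_1/\alpha)n\otimes n+M''$, with $M''n=0$ and $|M''|\le Cd_R/\alpha$. The Maier--Saupe part of $\CB_x(u)$ is thus
$$\tfrac\alpha2(v_0^2-|M'|^2)=v_0v_1+O(d_R^2/\alpha).$$
By \eqref{eq:npsi} and \eqref{eq:extract},
\begin{equation}\label{eq:gauge}
\int w_x^qe^{-iqn\cdot(y-x)}u_x\ud p=0.
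\end{equation}
It follows that $\int w_xe^{-2\pi in\cdot(y-x)}u\ud p=O(\eta d_R)$. Using \eqref{eq:kclose}, we arrive at
\begin{equation}\label{eq:Bu}
\CB_x(u)=v_0v_1+\tfrac\lambda2v_0^2+O(\eta d_R^2).
\end{equation}
Let $\vr$ be the density at the critical point of Lemma \ref{lem:limit}(a) for $\psi(x)$. The Gram matrix of $(1,X_n)$ for the measure $w_xf_{x,\Gamma(x)}\ud p$ is $N+O(\eta)$, where
$$N=\begin{pmatrix}\vr&1\\1&2/\vr\end{pmatrix},\qquad N^{-1}=\begin{pmatrix}2/\vr&-1\\-1&\vr\end{pmatrix}.$$
Take $\phi=(N^{-1}v)\cdot(1,X_n)$ in \eqref{eq:dual}. Since $|v|\le C\delta$,
$$H\ge\frac{v_0^2}\vr-v_0v_1+\frac\vr2v_1^2-C(\eta+\delta)|v|^2.$$
For small $\delta$ and $\eta$, this and \eqref{eq:Bu} give $H+\CB_x(u)\ge c|v|^2-C\eta d_R^2$. By \eqref{eq:Bu} alone, $H+\CB_x(u)\ge H-C|v|^2-C\eta d_R^2$. A convex combination yields $H+\CB_x(u)\ge cH-C\eta d_R^2$, and \eqref{eq:pinsker} finishes the proof.
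\end{proof}

From now on $\delta$ is fixed.

\section{The first order term}\label{sec5}
Let $E^*(\psi)=E_x[f_{x,\Gamma}]$. By invariance it depends on neither $x$ nor $n$, and $E^*(\bar\psi)=E^*(\psi)$. Its mean over the circle of radius $|\psi|$ is $W(|\psi|^2)$. Define
$$L_{x,\Gamma}(p)=w_x(\log f_{x,\Gamma}-\mu)+\int K_x(p,p')f_{x,\Gamma}(p')\ud p'-2w_x^q\re\big(\kappa(\psi)e^{iqn\cdot(y-x)}\big).$$
For any $f$ and $\Gamma$, with $u=f-f_{x,\Gamma}$, we have the exact expansion
\begin{equation}\label{eq:expand}
\begin{split}
E_x[f]={}&E^*(\psi)+\int L_{x,\Gamma}u\ud p+2\re\Big(\kappa\int w_x^qe^{iqn\cdot(y-x)}u\ud p\Big)\\
&+H_x(f|f_{x,\Gamma})+\CB_x(u).
\end{split}
\end{equation}

\begin{Lemma}\label{lem:L}
The function $L_{x,\Gamma}$ is supported in $|y-x|\le R/2$, and
\begin{equation}\label{eq:Lsmall}
|L_{x,\Gamma}|+|\mathfrak dL_{x,\Gamma}|\le C\eta(1+X_n),\qquad\|E^*-W(|\cdot|^2)\|_{C^1}\le C\eta.
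\end{equation}
If $\Gamma_x=(n,\psi e^{iqn\cdot x})$, so that $f_{x,\Gamma_x}$ does not depend on $x$, then
\begin{equation}\label{eq:Lnull}
\int_{\RR^3}L_{x,\Gamma_x}(p)\ud x=0\qquad\text{for every }p.
\end{equation}
\end{Lemma}

\begin{proof}
Identity \eqref{eq:Lnull} is \eqref{eq:EL}. For \eqref{eq:Lsmall}, let $\theta=qn\cdot(y-x)$ and let $\vr,T$ be the moments of $F_\psi$. Axial averaging, \eqref{eq:kclose}, \eqref{eq:w} and $q=2\pi+O(\eta)$ give, as for \eqref{eq:U0},
\begin{multline*}
\int w_x(y')\big(\alpha|m\wedge m'|^2+k\big)f_{x,\Gamma}(p')\ud p'\\
=T+\lambda\vr+\vr X_n-2\beta\re(\psi e^{i\theta})+O\big(\eta(1+X_n)\big).
\end{multline*}
By \eqref{eq:system}, adding $\log f_{x,\Gamma}-\mu$ produces $2\re(\kappa e^{i\theta})+O(\eta(1+X_n))$. The term containing $V$ and the difference $w-w^q$ contribute $O(\eta)$.

These errors obey the same bounds after applying $\nabla_\psi$, $\nabla_y$ or $\alpha^{-1/2}\nabla_m$. For $\Xi$, note that a derivative in $\theta$ is a derivative in $\psi$ in the direction $i\psi$. By rotation invariance, a derivative in $n$ is a combination of derivatives in $y$ and $m$. This proves the first estimate. The same formulas give $E^*=W_\infty(|\cdot|^2)+O(\eta)$ in $C^1$, and hence the second.
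\end{proof}

In the next statement $\Gamma=(n,\psi)$ is an arbitrary periodic field on a periodic open set $\CG$. It is smooth up to the flip, and satisfies $|\psi|\le\bar a+1$ and $|\omega|\le1$. Let $\chi:\RR^3\to[0,1]$ be periodic and $1$-Lipschitz, and let it vanish within distance $3R$ of $\CG^c$. Put
$$\tilde f(y,m)=\sF(\psi(y),m\cdot n(y)),\qquad
\vartheta(x)=\sup_{B_R(x)}|\omega|+\one_{\{\chi\not\equiv1\text{ on }B_R(x)\}},$$
for $y\in\CG$ and $\chi(x)>0$. Set $\vartheta=0$ where $\chi=0$.

\begin{Proposition}\label{prop:null}
The quantity
$$\mathcal Z=\fint\chi(x)\Big(E^*(\psi(x))+\int L_{x,\Gamma(x)}(\tilde f-f_{x,\Gamma(x)})\ud p\Big)\ud x$$
satisfies
$$\mathcal Z=\fint\chi\Big(W(|\psi|^2)+\Pi(|\psi|^2)\im(\bar\psi\,n\cdot\sD\psi)\Big)+O\Big(\eta\fint\vartheta^2\Big).$$
\end{Proposition}

\begin{proof}
The proof has three parts.

\noindent$\bullet$ \textit{Reduction to a local expression:} Let $\chi(x)>0$, choose a continuous branch of $\Gamma$ on $B_R(x)$, and write $y=x+r$ and $\phi=q\,n(x)\cdot r$. We have
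$$n(y)-n(x)=\int_0^1(r\cdot\nabla)n(x+\tau r)\ud\tau.$$
Differentiating $\psi(x+\tau r)e^{i(1-\tau)\phi}$ in $\tau$ gives
\begin{multline*}
\psi(y)-\psi(x)e^{i\phi}=\int_0^1e^{i(1-\tau)\phi}\,r\cdot\sD\psi(x+\tau r)\ud\tau\\
+iq\psi(x)e^{i\phi}\int_0^1(1-\tau)\,r\cdot(r\cdot\nabla)n(x+\tau r)\ud\tau+O(\vartheta(x)^2).
\end{multline*}
Expand $\sF$ to first order in these two increments. By \eqref{eq:tame} and \eqref{eq:Lsmall},
\begin{multline*}
\int L_{x,\Gamma(x)}(\tilde f-f_{x,\Gamma(x)})\ud p\\
=\int_{|r|\le R/2}\int_0^1\mathcal K(\tau,r,\Gamma(x))\cdot\omega(x+\tau r)\ud\tau\ud r+O(\eta\vartheta(x)^2).
\end{multline*}
Here $\mathcal K$ is a real linear form. It is $O(\eta)$, and so are $\nabla_\psi\mathcal K$ and $\alpha^{-1/2}\nabla_n\mathcal K$. It is covariant under $O(3)$ and under the flip.

Multiply by $\chi(x)$, average, and substitute $x'=x+\tau r$. We may replace $\chi(x)$ by $\chi(x')$, and $\Gamma(x)$ by $(n(x'),\psi(x')e^{-iq\tau n(x')\cdot r})$. Indeed, the error is $O(\eta\vartheta(x)^2)$ if $\chi(x)>0$, and $O(\eta\vartheta(x')^2)$ otherwise.

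After integration in $(\tau,r)$ we are left with a linear form in $\omega(x')$. It is invariant under the rotations and reflections that fix $n(x')$. Since $|n|=1$, such a form involves only $n\cdot\sD\psi$ and $\dv n$. Consequently
\begin{equation}\label{eq:Z1}
\mathcal Z=\fint\chi\Big(E^*(\psi)+\fa(\psi)[n\cdot\sD\psi]+\sqrt\alpha\,\fb(\psi)\dv n\Big)+O\Big(\eta\fint\vartheta^2\Big).
\end{equation}
Here $\fa(\psi)$ is a real linear form on $\CC$, continuous in $\psi$, and $\|\fb\|_{C^1}\le C\eta$. Neither depends on the field $\Gamma$. Invariance under the flip means
\begin{equation}\label{eq:parity}
\fa(\bar\psi)[-\bar v]=\fa(\psi)[v],\qquad\fb(\bar\psi)=-\fb(\psi).
\end{equation}

\noindent$\bullet$ \textit{Two null Lagrangians:} If a function $\Phi(\psi)$ has zero mean on circles about the origin, put
$$\Phi^\sharp(\psi)=\frac1{2\pi}\int_0^{2\pi}(\theta-\pi)\Phi(e^{i\theta}\psi)\ud\theta.$$
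Its angular derivative is $\Phi$, so that
$$\nabla\big(\Phi^\sharp(\psi)\big)=q\Phi(\psi)n+\mathrm d\Phi^\sharp[\sD\psi].$$
The operation $\sharp$ is bounded in $C^1$ and reverses the parity under conjugation.

First take $\Phi=E^*-W(|\cdot|^2)$. The vector field $\Phi^\sharp(\psi)n$ is invariant under the flip, so it is globally defined on $\CG$, and
$$\dv(\Phi^\sharp n)=q\Phi+\mathrm d\Phi^\sharp[n\cdot\sD\psi]+\Phi^\sharp\dv n.$$
We have $|\nabla\chi|\le\min(\vartheta,\vartheta^2)$ almost everywhere. So the mean of $\chi$ times the left side is $O(\eta\fint\vartheta^2)$. We can therefore replace $E^*$ by $W$ in \eqref{eq:Z1}. This modifies $\fa$ and $\fb$, but preserves the properties listed above.

Next, $\fb$ has zero mean on circles by \eqref{eq:parity}. The saddle-splay field $Y=n\dv n-(n\cdot\nabla)n$ satisfies $n\cdot Y=\dv n$ and $\dv Y=(\dv n)^2-\operatorname{tr}(\nabla n)^2$. The field $\fb^\sharp(\psi)Y$ is invariant under the flip, and
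$$\dv(\fb^\sharp Y)=q\,\fb\dv n+\mathrm d\fb^\sharp[Y\cdot\sD\psi]+\fb^\sharp\big((\dv n)^2-\operatorname{tr}(\nabla n)^2\big).$$
Multiply by $\sqrt\alpha\,\chi$ and average. Since $\sqrt\alpha|\nabla n|\le\vartheta$, the term with $\fb$ in \eqref{eq:Z1} is $O(\eta\fint\vartheta^2)$. Hence
\begin{equation}\label{eq:Z2}
\mathcal Z=\fint\chi\Big(W(|\psi|^2)+\fa(\psi)[n\cdot\sD\psi]\Big)+O\Big(\eta\fint\vartheta^2\Big).
\end{equation}

\noindent$\bullet$ \textit{Identification of $\fa$:} We test \eqref{eq:Z2} with $\chi=1$, $n=e_3$ and two families of fields $\psi$, depending on a small real parameter $s$. Let $0<a<\bar a+1$.

First let $\psi=(a+s\zeta(x_3))e^{iqx_3}$, where $\zeta$ is smooth, complex valued and $2\pi/q$-periodic. A dot denotes the derivative at $s=0$. From the definition of $\mathcal Z$,
$$\dot{\mathcal Z}=\fint\Big(\mathrm dE^*[\dot\psi]+\int L_{x,\Gamma}\big(\dot{\tilde f}-\mathrm d_\psi f_{x,\Gamma}[\dot\psi(x)]\big)\ud p\Big)\ud x.$$
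The term with $\dot{\tilde f}$ vanishes by \eqref{eq:Lnull}. By \eqref{eq:expand} and \eqref{eq:extract},
$$\mathrm dE^*[\dot\psi]=\int L_{x,\Gamma}\,\mathrm d_\psi f_{x,\Gamma}[\dot\psi]\ud p+2\re(\bar\kappa\dot\psi).$$
By \eqref{eq:dW}, $\dot{\mathcal Z}$ is therefore the derivative of $\fint W(|\psi|^2)$. Comparison with \eqref{eq:Z2} gives $\fint\fa(ae^{iqx_3})[\zeta'e^{iqx_3}]=0$ for every $\zeta$. So $\fa(ae^{i\theta})[e^{i\theta}v]$ does not depend on $\theta$. By \eqref{eq:parity}, $\fa(a)[1]=0$.

Second, let $\psi=ae^{i(q+s)x_3}$. Then $\tilde f=F_a((q+s)y_3,m)$, and the definition of $\Pi$ gives
$$A[\tilde f]=W(a^2)+sa^2\Pi(a^2)+o(s).$$
Apply \eqref{eq:expand} to $\tilde f$ and $\Gamma(x)$. The last two terms are $O(s^2)$. So is the term with $\kappa$: the $j$th harmonic of $\tilde f$ enters with the factor $\widehat{w^q}((j-1)q+js)$, and the derivative of $\widehat{w^q}$ vanishes on $q\mathbb Z$. Thus $\mathcal Z=A[\tilde f]+O(s^2)$, and \eqref{eq:Z2} gives $\fa(a)[ia]=a^2\Pi(a^2)$.

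Together these facts show that $\fa(\psi)[v]=\Pi(|\psi|^2)\im(\bar\psi v)$.
\end{proof}

\section{Global minimizers}\label{sec6}
\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $f\in\mathscr A$, and let $\CG$ and $\Gamma$ be as in Proposition \ref{prop:local}. Put
$$\chi(x)=\min\big\{1,(\operatorname{dist}(x,\CG^c)-3R)_+\big\},\qquad\CN=\{x:\chi\not\equiv1\text{ on }B_{2R}(x)\},$$
with $\chi=1$ if $\CG=\RR^3$. Write $D=d_{8R}$. Every $x\in\CN$ is within distance $6R$ of $\CG^c$, so $D\ge\delta$ on $\CN$. With \eqref{eq:omega} and Lemma \ref{lem:chain} we obtain, for some $C_1\ge1$,
\begin{equation}\label{eq:errors}
\vartheta\le CD,\qquad\fint D^2\le C\fint d^2,\qquad\fint\one_\CN\le C_1\fint d^2.
\end{equation}

\noindent$\bullet$ \textit{The layered region:} Where $\chi(x)>0$, we use \eqref{eq:expand} with $\Gamma=\Gamma(x)$. The term with $\kappa$ vanishes by \eqref{eq:gauge}. By \eqref{eq:coercive},
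$$\fint\chi E_x[f]\ge\mathcal Z+\mathcal R+c\fint\chi\|u_x\|_{x,n(x)}^2-C\eta\fint D^2,$$
where
$$\mathcal R=\fint\chi(x)\int L_{x,\Gamma(x)}(f-\tilde f)\ud p\ud x.$$
Let $\Gamma^y(x)=(n(y),\psi(y)e^{iqn(y)\cdot(x-y)})$. Applying \eqref{eq:Lnull} for each fixed $y$, we can write
$$\mathcal R=\fint\int\big(\chi(x)L_{x,\Gamma(x)}-\chi(y)L_{x,\Gamma^y(x)}\big)(f-\tilde f)\ud p\ud x.$$
Only pairs with $|x-y|\le R/2$ and $B_{2R}(x)\subset\CG$ contribute. For these,
$$|\Gamma(x)-\Gamma^y(x)|+|\chi(x)-\chi(y)|\le CD(x).$$
By \eqref{eq:Lsmall}, the first factor in the integrand is at most $C\eta D(x)(1+X_{n(x)})$. By \eqref{eq:omega} and \eqref{eq:tame}, the integral of $(1+X_{n(x)})|f-\tilde f|$ over $B_{R/2}(x)\times\BS$ is at most $CD(x)$. Hence $|\mathcal R|\le C\eta\fint D^2$.

We evaluate $\mathcal Z$ by Proposition \ref{prop:null}. Write $W=W(|\psi|^2)$. By \eqref{eq:stress} and \eqref{eq:Wlow},
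$$|\Pi\,\im(\bar\psi\,n\cdot\sD\psi)|\le C\eta\big||\psi|^2-t_*\big|D\le C\eta(W-A_*+D^2).$$
On $\CG$ we also have $d^2\le\|u_x\|_{x,n(x)}^2+C(W-A_*)$. Indeed, if $|\psi|\le\bar a$ then $\Gamma(x)$ competes in the definition of $d$, and otherwise $W-A_*\ge c$. Using \eqref{eq:errors}, we conclude that
\begin{equation}\label{eq:good}
\fint\chi(E_x[f]-A_*)\ge\fint\chi\big(\tfrac14(W-A_*)+c_1d^2\big)-C\eta\fint d^2
\end{equation}
for some $c_1>0$.

\noindent$\bullet$ \textit{The defects:} Choose $\delta'=(2C_1)^{-1/2}$, and let $c'$ be given by Lemma \ref{lem:rough}. Since $w\ge c$ on $B_2(0)$,
$$|E_x[f]-E_x^0[f]|\le C\eta\int_{B_R(x)}\vr_{x'}^2\ud x'.$$
Therefore $\fint(1-\chi)|E_x-E^0_x|\le C\eta\fint\one_\CN\vr_x^2$. We have $\vr_x\le C$ unless $\chi(x)=0$ and $d(x)\ge\delta'$. On that exceptional set, the term $c'\vr_x^2$ of Lemma \ref{lem:rough} absorbs the error once $C\eta\le c'$. Hence
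\begin{equation}\label{eq:bad}
\fint(1-\chi)(E_x[f]-A_*)\ge c'\fint(1-\chi)\one_{\{d\ge\delta'\}}-(\gamma+C\eta)\,C_1\fint d^2.
\end{equation}

\noindent$\bullet$ \textit{Conclusion:} We have $\one_{\{d\ge\delta'\}}\ge d^2-\delta'^2$ and $1-\chi\le\one_\CN$. So \eqref{eq:errors} gives
$$\fint\big(\chi d^2+(1-\chi)\one_{\{d\ge\delta'\}}\big)\ge\fint d^2-\delta'^2\fint\one_\CN\ge\frac12\fint d^2.$$
Let $c_2=\min(c_1,c')$, choose $\gamma=c_2/(8C_1)$, and then take $\eta$ small. Adding \eqref{eq:good} and \eqref{eq:bad}, we obtain
\begin{equation}\label{eq:final}
A[f]-A_*\ge\frac14\fint\chi\big(W(|\psi|^2)-A_*\big)+\frac{c_2}4\fint d^2.
\end{equation}
In particular $A[f]\ge A_*=A[f_*]$.

Suppose equality holds. Then $d=0$, and Lemma \ref{lem:chain} gives $d_\ell=0$ for every $\ell$. So $f$ agrees with a layered state on every ball. The family of layered states is compact, so $f=f_{0,(n,\psi)}$ for a single pair $(n,\psi)$. Its energy is $W(|\psi|^2)$, and \eqref{eq:Wlow} forces $|\psi|=a_*$. Thus $f$ is the image of $f_*$ under a rigid motion. The converse follows from invariance. Together with Section \ref{sec3}, this proves Theorem \ref{thm1}.

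For Theorem \ref{thm2}, let $\mathcal O=\{x:\operatorname{dist}(x,\CG^c)>3R+1\}$. Outside $\mathcal O$ we have $D\ge\delta$. On $\mathcal O$ we have $\chi=1$ and, by \eqref{eq:omega} and \eqref{eq:tame},
$$|\omega|\le CD,\qquad\Delta\le C\big(D+\big||\psi|-a_*\big|\big).$$
Since $(|\psi|-a_*)^4\le(|\psi|^2-a_*^2)^2$, both \eqref{eq:st1} and \eqref{eq:st2} follow from \eqref{eq:final}, \eqref{eq:errors} and \eqref{eq:Wlow}.
\end{proof}

\end{document}
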